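\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rule}{Rule}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\ob}{{\bar 1}}

\begin{document}
\title[A Short Proof of the Expansion Formula]{A Short Proof of the Graph
Theoretic Expansion Formula for Cluster Algebras of Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musiker proved that each non-initial variable of a coefficient-free cluster
algebra of classical type, written in the bipartite seed, is the matching
polynomial of an explicit graph divided by a monomial that counts its tiles.
We give a short, elementary proof. Matching polynomials of ladders serve as
the coordinates of a list of plane vectors. Repeating the list with a change
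of sign gives the cluster variables of type $A$ as $2\times2$ determinants,
and repeating it with a shear gives those of type $D$. Types $B$, $C$ and
$G_2$ are specializations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are generated by
rational functions, the cluster variables, which are produced from an initial
seed by repeated mutation. When there are finitely many of them, the algebra
is governed by a root system, and the denominators of the non-initial
variables are given by the positive roots \cite{FZ2}. For the classical types,
Musiker \cite{Mus} interpreted the numerators as sums over perfect matchings,
extending a type $A$ model of Carroll and Price (see \cite{Propp}). His proof
checks several families of exchange relations in infinite rank, by bijections
between pairs of matchings. It then returns to finite rank through signed
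weights, a limit, and an excision argument.

More general formulas have appeared since. Those of Musiker, Schiffler and
Williams \cite{MS,MSW} rest on the theory of triangulated surfaces, and have
matrix versions \cite{MW}. Ciliberti \cite{Cil} treats every seed in types $B$
and $C$, using the type $A$ formula and a comparison of $F$-polynomials across
types. For acyclic seeds, Yang \cite{Yang} obtains path formulas from
generalized minors, and Musiker and Wright \cite{MWr} obtain a mixed dimer
model in type $D$ from Tran's description of the $F$-polynomials.

Here we prove Musiker's theorem without any of these results. The tools are a
three-term recurrence and the Pl\"ucker identity for four vectors in the
plane. We stay in finite rank and never compare pairs of matchings.

Let $\Phi$ be an irreducible root system with simple roots $\alpha_i$,
$i\in I$, and positive roots $\Phi_+$. We work in the field
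$F=\mathbb{Q}(x_i:i\in I)$ with the coefficient-free \emph{bipartite seed}.
No row of its exchange matrix $B=(b_{ij})$ contains entries of opposite signs,
and its exchange relations are
$$x_ix_i'=1+m_i,\qquad m_i=\prod_{j}x_j^{|b_{ij}|}.$$
For $\alpha=\sum d_i\alpha_i$ we write $x^\alpha=\prod x_i^{d_i}$. The only
theorem we quote is the one that defines the notation $x[\alpha]$
\cite[Theorem 1.9]{FZ2}: \emph{there is a bijection $\alpha\mapsto x[\alpha]$
from $\Phi_+$ to the non-initial cluster variables such that
$x^\alpha\,x[\alpha]$ is a polynomial with nonzero constant term.}

For a graph $G$ with weighted edges, let $P(G)$ be the sum, over the perfect
matchings of $G$, of the product of the weights of the edges used.

\begin{Thm}[Musiker]\label{main}
Let $\Phi$ be of type $A_n$, $B_n$, $C_n$ or $D_n$. There is an explicit
family $\mathcal{G}_\Phi$ of graphs, built from labelled tiles $T_i$
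$(i\in I)$ and with every edge weight equal to $1$ or to some $x_i$, such that:
\begin{enumerate}
\item $|\mathcal{G}_\Phi|=|\Phi_+|$.
\item For each $\alpha=\sum d_i\alpha_i\in\Phi_+$, exactly one graph
$G_\alpha\in\mathcal{G}_\Phi$ has $d_i$ copies of $T_i$ for all $i$, and it
can be written down directly from $\alpha$.
\item $x[\alpha]=P(G_\alpha)/x^\alpha$ for every $\alpha\in\Phi_+$.
\end{enumerate}
\end{Thm}

It is convenient to describe the graphs by weighted digraphs. To pass from a
digraph to its graph, replace each node $u$ by an edge $u^-u^+$ of weight $1$,
and each arrow $u\to v$ by an edge $u^+v^-$ of the same weight as the arrow.
A perfect matching is then a permutation of the nodes that either fixes a node
or moves it along an arrow. Hence
\begin{equation}\label{cycles}
P(G)=\sum_{\mathcal C}\ \prod_{C\in\mathcal C}\operatorname{weight}(C),
\end{equation}
where $\mathcal C$ runs over the sets of pairwise node-disjoint directed
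cycles, and the weight of a cycle is the product of the weights of its arrows.
The tile $T_i$ will be a directed cycle of weight $m_i$ and of length $2$ or
$3$, which in $G$ is a square or a hexagon. Tiles sharing a node of the
digraph share an edge of $G$.

In each type we give a rule assigning to each positive root a graph with the
required tiles, so (1) and (2) hold by construction. The empty set in
\eqref{cycles} shows that $P(G_\alpha)$ has a positive constant term. A
Laurent polynomial can be written in at most one way as a polynomial with
nonzero constant term divided by a Laurent monomial. Therefore, \emph{to prove
(3) it suffices to show that $P(G_\alpha)/x^\alpha$ is a cluster variable.}

Section \ref{secA} treats type $A_n$ and sets up the vectors used throughout.
Section \ref{secC} deduces type $C_n$, and Section \ref{secBD} treats types
$B_n$ and $D_n$. Section \ref{secG} recovers the $G_2$ formula of \cite{Mus}
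as well.

\begin{Rem}
The tiles, the use of folding, and the shape of the graphs (including the two
towers and the extra arc of Section \ref{secBD}) come from \cite{Mus}. We fix
the positions of the weights, the tiles and the arc in our own way. The
bipartite belt is from \cite{FZ4}. Determinantal descriptions of friezes go
back to Conway and Coxeter \cite{CC}, and Assem, Reutenauer and Smith
\cite{ARS} compute type $A$ cluster variables with $2\times2$ matrices.
Type $D$ friezes are studied in \cite{BM}, and Magnani \cite{Mag} relates them
to type $A$ by multiplying together the two rows at the fork, as we do. Our
shear is the monodromy around the puncture in the disc model of \cite{FST};
a related model by plane vectors appears in \cite[Chapter 5]{FWZ}.
Expressions for type $B$ variables through products of type $A$ variables
appear in \cite{Cil}. Our contribution is to take the matching polynomials
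themselves as coordinates, which lets one determinant and one count of cycles
be compared term by term.
\end{Rem}

\section{$A_n$}\label{secA}

In type $A_n$ we have $m_i=x_{i-1}x_{i+1}$, where $x_0=x_{n+1}=1$. Since the
other types will reuse this section, we allow arbitrary weights. Fix $N\ge1$
and nonzero $y_1,\dots,y_N\in F$, and put $y_0=y_{N+1}=1$.

\begin{Def}\label{ladder}
For $1\le i\le N$, the $i$th tile consists of an arrow $u_{i-1}\to u_i$ of
weight $y_{i+1}$ and an arrow $u_i\to u_{i-1}$ of weight $y_{i-1}$. For
$1\le a\le b\le N$, the \emph{ladder} $[a,b]$ is the union of the tiles
$a,\dots,b$. Its graph is a row of squares. We write $P[a,b]$ for its matching
polynomial, and set $P[a,b]=1$ when $b<a$.
\end{Def}

\begin{Rule}
In type $A_n$, take $N=n$ and $y_i=x_i$, and call the $i$th tile $T_i$. The
graph of the root $\alpha_a+\dots+\alpha_b$ is the ladder $[a,b]$.
\end{Rule}

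\begin{Prop}\label{propA}
Theorem \ref{main} holds in type $A_n$.
\end{Prop}

We begin with a way of recognizing cluster variables, valid in every type.
Choose either of the two proper colorings $\varepsilon:I\to\{0,1\}$ of the
Dynkin diagram. A \emph{belt} of type $\Phi$ is an array of elements
$f_i(t)\in F$, for $i\in I$ and integers $t\equiv\varepsilon(i)\pmod 2$, such
that
$$f_i(t-1)\,f_i(t+1)=1+\prod_j f_j(t)^{|b_{ij}|}
\qquad\text{for } t\not\equiv\varepsilon(i).$$
Its \emph{initial values} are the $f_i(\varepsilon(i))$. Suppose that
$\tilde\Phi$ is a second type, with nodes $\tilde I$ and monomials
$\tilde m_i$. A \emph{folding} of $\tilde\Phi$ onto $\Phi$ is a map
$\pi:\tilde I\to I$ such that the substitution $x_j\mapsto x_{\pi(j)}$ turns
each $\tilde m_i$ into $m_{\pi(i)}$. The identity map is a folding.

\begin{Lem}\label{belt}
Let $\pi$ be a folding of $\tilde\Phi$ onto $\Phi$. Every entry of a belt of
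type $\tilde\Phi$ with initial values $x_{\pi(i)}$ is a cluster variable of
type $\Phi$.
\end{Lem}

\begin{proof}
As row $k$ of $B$ has a single sign, $b_{ik}b_{kj}\le0$ for all $i,j$. So
mutation at $k$ only negates row $k$ and column $k$, and it leaves the other
rows of the same color unchanged. Mutating once at each node of one color
therefore replaces $B$ by $-B$, and replaces $x_k$ by $(1+m_k)/x_k$ for each
$k$ of that color. Alternating the colors, in both orders, produces a belt
$c_i(t)$ of cluster variables with initial values $x_i$. This works for either
coloring, and we take the one that pulls back under $\pi$ to the coloring of
the given belt. Then $c_{\pi(i)}(t)$ is a belt of type $\tilde\Phi$ with the
given initial values. Its entries are nonzero, so by induction on $|t|$ it
equals the given belt.
\end{proof}

Next we turn ladders into vectors. Put
$$L[a,b]=\frac{P[a,b]}{y_a\cdots y_b}\quad(a\le b),\qquad
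L[a,a-1]=1,\quad L[a,a-2]=y_{a-1},\quad L[a,a-3]=0.$$
The only directed cycles of a ladder are its tiles. Sorting \eqref{cycles} by
whether the last tile is used gives
$P[a,b]=P[a,b-1]+y_{b-1}y_{b+1}P[a,b-2]$ for $a\le b$. Thus
\begin{equation}\label{rec}
y_b\,L[a,b]=L[a,b-1]+y_{b+1}L[a,b-2]\qquad(a\ge1,\ \ a-1\le b\le N),
\end{equation}
the case $b=a-1$ being trivial. Define vectors in $F^2$ by
$$z_{-2}=(0,1),\qquad z_k=\bigl(L[1,k],\,L[2,k]\bigr)\quad(-1\le k\le N).$$
In particular $z_{-1}=(1,0)$ and $z_0=(1,y_1)$. Order the subscripts
$-2,\dots,N$ by listing the odd ones upward and then the even ones downward:
$$-1\prec1\prec3\prec\cdots\prec4\prec2\prec0\prec-2.$$
Let $v_0,v_1,\dots,v_{N+2}$ be the vectors $z_k$ in this order. Thus
$z_{2r-1}=v_r$ and $z_{2r}=v_{N+1-r}$.

\begin{Lem}\label{det}
For $-2\le k<j\le N$, the determinant of $z_k$ and $z_j$, taken in the order
in which they are listed, is $L[k+3,j]$. In particular
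$\det(v_p,v_{p+1})=1$ for $0\le p\le N+1$, and $\det(v_0,v_{N+2})=1$.
\end{Lem}

\begin{proof}
For $k<j$, we have $k\prec j$ exactly when $k$ is odd. So it suffices to show
\begin{equation}\label{signed}
\det(z_k,z_j)=(-1)^{k+1}L[k+3,j]\qquad(-2\le k\le j\le N).
\end{equation}
We have $y_bz_b=z_{b-1}+y_{b+1}z_{b-2}$ for $0\le b\le N$, by inspection for
$b=0$ and by \eqref{rec} otherwise. Hence
$y_b\det(z_{b-1},z_b)=-y_{b+1}\det(z_{b-2},z_{b-1})$. Starting from
$\det(z_{-2},z_{-1})=-y_0$, this gives
$\det(z_k,z_{k+1})=(-1)^{k+1}y_{k+2}$, which is \eqref{signed} for $j=k+1$.
Both sides of \eqref{signed} vanish for $j=k$, and for $j\ge k+2$ they satisfy
the same recurrence in $j$. This proves \eqref{signed}.

Neighbors in the list have subscripts $\{k,k+2\}$ or $\{N-1,N\}$, and the two
ends have subscripts $\{-2,-1\}$. The corresponding determinants are $1$,
$y_{N+1}=1$ and $y_0=1$.
\end{proof}

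\begin{Lem}\label{frieze}
Let $(w_p)_{p\in\z}$ be vectors with $\det(w_p,w_{p+1})=1$ for all $p$, and
with $w_p=v_p$ for $0\le p\le N+1$. For $0\le i\le N+1$ and $t+i$ odd, set
$$f_i(t)=\det(w_p,w_q),\qquad\text{where } p=\tfrac12(t+i-1),\quad
q=p+N+2-i.$$
Then $f_{N+1}(t)=1$, and for $1\le i\le N$ we have
\begin{equation}\label{diamond}
f_i(t-1)f_i(t+1)=1+f_{i-1}(t)f_{i+1}(t),
\end{equation}
with $f_i(0)=y_i$ for odd $i$ and $f_i(1)=y_i$ for even $i$.
\end{Lem}

\begin{proof}
For $i=N+1$ we have $q=p+1$, so $f_{N+1}(t)=1$. Equation \eqref{diamond} is
the Pl\"ucker identity
\begin{multline*}
\det(w_p,w_q)\det(w_{p+1},w_{q+1})\\
=\det(w_p,w_{p+1})\det(w_q,w_{q+1})+\det(w_p,w_{q+1})\det(w_{p+1},w_q).
\end{multline*}
For odd $i$ and $t=0$, the pair $(w_p,w_q)$ is $(z_{i-2},z_{i-1})$. For even
$i$ and $t=1$, it is $(z_{i-1},z_{i-2})$. In both cases Lemma \ref{det} gives
the value $L[i+1,i-1]=y_i$.
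\end{proof}

\begin{Lem}\label{beltA}
There is a belt of type $A_N$, with initial values $y_1,\dots,y_N$, that
contains $L[a,b]$ for all $1\le a\le b\le N$.
\end{Lem}

\begin{proof}
Extend $v_0,\dots,v_{N+2}$ to a sequence $(w_p)_{p\in\z}$ by
$w_{p+N+3}=-w_p$. All consecutive determinants are $1$ by Lemma \ref{det}, so
Lemma \ref{frieze} applies. Moreover $f_0(t)=\det(w_p,-w_{p-1})=1$. Hence
$f_1,\dots,f_N$ form a belt, whose entries are the $\det(w_p,w_q)$ with
$2\le q-p\le N+1$. By Lemma \ref{det}, $L[a,b]$ is the determinant of
$z_{a-3}$ and $z_b$ in their listed order. These subscripts differ by at least
$3$, so the two vectors are neither neighbors nor the two ends of the list.
Thus $L[a,b]$ is an entry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
For $\alpha=\alpha_a+\dots+\alpha_b$ we have $P(G_\alpha)/x^\alpha=L[a,b]$.
This is a cluster variable by Lemmas \ref{beltA} and \ref{belt}.
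\end{proof}

\section{$C_n$}\label{secC}

In type $C_n$, with $n\ge2$, we have $m_1=x_2^2$ and $m_i=x_{i-1}x_{i+1}$ for
$2\le i\le n$, where $x_{n+1}=1$. The map $\pi(i)=|i-n|+1$ folds $A_{2n-1}$
onto $C_n$. Take $N=2n-1$ and $y_i=x_{\pi(i)}$, that is,
$$(y_1,\dots,y_N)=(x_n,\dots,x_2,x_1,x_2,\dots,x_n),$$
and give the $i$th tile the label $T_{\pi(i)}$.

\begin{Rule}
The positive roots of $C_n$, and their graphs, are as follows.
\begin{enumerate}
\item[(a)] For $1\le a\le b\le n$, the root $\alpha_a+\dots+\alpha_b$ has the
ladder $[n-1+a,\,n-1+b]$, with tiles $T_a,\dots,T_b$.
\item[(b)] For $2\le k\le j\le n$, the root
$\alpha_1+(\alpha_2+\dots+\alpha_k)+(\alpha_2+\dots+\alpha_j)$ has the ladder
$[n+1-k,\,n-1+j]$, with tiles $T_k,\dots,T_2,T_1,T_2,\dots,T_j$.
\end{enumerate}
\end{Rule}

\begin{Prop}\label{propC}
Theorem \ref{main} holds in type $C_n$.
\end{Prop}

\begin{proof}
Each $P(G_\alpha)/x^\alpha$ is the value of $L$ on the stated ladder. Apply
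Lemma \ref{beltA}, and then Lemma \ref{belt} with the folding $\pi$.
\end{proof}

\section{$B_n$ and $D_n$}\label{secBD}

Let $n\ge2$. We label the nodes of $D_{n+1}$ by $1,\ob,2,\dots,n$, so that,
with $x_{n+1}=1$,
$$m_1=m_\ob=x_2,\qquad m_2=x_1x_\ob x_3,\qquad
m_i=x_{i-1}x_{i+1}\quad(3\le i\le n).$$
Replacing $\ob$ by $1$ folds $D_{n+1}$ onto $B_n$, where $m_2=x_1^2x_3$.
Throughout this section we use Section \ref{secA} with
$$N=n,\qquad (y_1,\dots,y_n)=(h,x_2,\dots,x_n),\qquad h=x_1x_\ob.$$

For $i\ge3$, the tile $T_i$ is the $i$th tile of Definition \ref{ladder}. The
tiles $T_1$ and $T_\ob$ are copies of the first tile, with arrows of weights
$x_2$ and $1$. The tile $T_2$ is the second tile with its arrow of weight $h$
subdivided by a new node $s$, so it is the hexagon
$$u_1\xrightarrow{\ x_3\ }u_2\xrightarrow{\ x_1\ }s
\xrightarrow{\ x_\ob\ }u_1.$$
We place $T_\ob$ on the nodes $u_0,u_1$, and $T_1$ on the nodes $o,s$, where
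$o$ is new. The arrows of weight $x_2$ in these two tiles are $u_0\to u_1$ and
$o\to s$.

\begin{Rule}\label{ruleD}
The positive roots of $D_{n+1}$, and their graphs, are as follows.
\begin{enumerate}
\item[(a)] For $2\le a\le b\le n$, the root $\alpha_a+\dots+\alpha_b$ has the
graph $T_a\cup\dots\cup T_b$.
\item[(b)] For $1\le j\le n$, the roots
$$\beta_j=\alpha_1+\sum_{i=2}^j\alpha_i
\qquad\text{and}\qquad
\bar\beta_j=\alpha_\ob+\sum_{i=2}^j\alpha_i$$
have the graphs $T_1\cup\bigcup_{i=2}^jT_i$ and $T_\ob\cup\bigcup_{i=2}^jT_i$.
\item[(c)] For $k,j\in\{1,\dots,n\}$ with $k\prec j$ (so $j\ge2$), the root
$\beta_j+\bar\beta_k$ has the following graph. Take the digraph of $\beta_j$
and a disjoint copy, marked with primes, of the digraph of $\bar\beta_k$.
Identify $u_0'$ with $u_1$. If $k\ge2$, add an arrow $s'\to s$ of weight $1$.
\end{enumerate}
For $B_n$, omit the roots $\bar\beta_j$ from (b), and then replace $\ob$ by
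$1$ in all roots, labels and weights.
\end{Rule}

Each positive root occurs exactly once. Indeed, put $\alpha_i=e_i-e_{i-1}$ and
$\alpha_\ob=e_1+e_0$. The three cases are then $e_b-e_{a-1}$, $e_j\mp e_0$ and
$e_j+e_k$, and for $B_n$ one sets $e_0=0$.

\begin{center}
\begin{tikzpicture}[>=stealth,every node/.style={font=\small}]
\node (o) at (-2.2,0) {$o$};
\node (s) at (0,0) {$s$};
\node (a) at (2.2,0) {$u_1$};
\node (b) at (1.1,1.5) {$u_2$};
\node (c) at (1.1,3.1) {$u_3$};
\node (A) at (4.4,0) {$u_1'$};
\node (S) at (6.6,0) {$s'$};
\node (B) at (5.5,1.5) {$u_2'$};
\node (C) at (5.5,3.1) {$u_3'$};
\draw[->] (o) to[bend left=30] node[above]{$x_2$} (s);
\draw[->] (s) to[bend left=30] node[below]{$1$} (o);
\draw[->] (a) -- node[right]{$x_3$} (b);
\draw[->] (b) -- node[left]{$x_1$} (s);
\draw[->] (s) -- node[below]{$x_\ob$} (a);
\draw[->] (a) to[bend left=30] node[above]{$x_2$} (A);
\draw[->] (A) to[bend left=30] node[below]{$1$} (a);
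\draw[->] (A) -- node[left]{$x_3$} (B);
\draw[->] (B) -- node[right]{$x_1$} (S);
\draw[->] (S) -- node[below]{$x_\ob$} (A);
\draw[->] (b) to[bend right=40] node[right]{$x_4$} (c);
\draw[->] (c) to[bend right=40] node[left]{$x_2$} (b);
\draw[->] (B) to[bend right=40] node[right]{$x_4$} (C);
\draw[->] (C) to[bend right=40] node[left]{$x_2$} (B);
\draw[->,dashed] (S) to[bend left=45] node[below]{$1$} (s);
\node at (-1.1,0) {$T_1$};
\node at (3.3,0) {$T_\ob$};
\node at (1.1,0.55) {$T_2$};
\node at (5.5,0.55) {$T_2'$};
\node at (1.1,2.3) {$T_3$};
\node at (5.5,2.3) {$T_3'$};
\node at (1.1,3.7) {$\vdots$};
\node at (5.5,3.7) {$\vdots$};
\end{tikzpicture}\\
The digraph of $\beta_j+\bar\beta_k$. The towers end at $T_j$ and $T_k'$.
\end{center}

The graphs are planar: the tiles are glued edge to edge in the pattern of a
tree, which leaves every vertex on the outer face, and at most one edge is
then added.

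\begin{Prop}\label{propBD}
Theorem \ref{main} holds in types $D_{n+1}$ and $B_n$.
\end{Prop}

We first count matchings, and then find the resulting expressions in a belt.

\begin{Lem}\label{count}
In type $D_{n+1}$, the quotient $P(G_\alpha)/x^\alpha$ equals
\begin{enumerate}
\item[(a)] $L[a,b]$, for $\alpha=\alpha_a+\dots+\alpha_b$ with $a\ge2$;
\item[(b)] $x_\ob L[1,j]$ for $\alpha=\beta_j$, and $x_1L[1,j]$ for
$\alpha=\bar\beta_j$;
\item[(c)] $L[1,j]\,L[2,k]+L[3,j]\,L[1,k]$, for $\alpha=\beta_j+\bar\beta_k$
with $k\prec j$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (a) and (b) the directed cycles are the tiles. They have the same weights,
and meet in the same pattern, as the tiles of the ladders $[a,b]$ and $[1,j]$.
So \eqref{cycles} gives $P(G_\alpha)=P[a,b]$ or $P[1,j]$, and it remains only
to divide by $x^\alpha$.

In (c), the directed cycles that avoid the added arrow are again the tiles. If
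$k\ge2$, there is a single directed path from $s$ to $s'$, and hence a single
further cycle
$$Z:\quad s\to u_1\to u_1'\to u_2'\to s'\to s,\qquad
\text{of weight } x_2m_2.$$
It meets $T_\ob$. We sort the sets $\mathcal C$ in \eqref{cycles} into three
classes.
\begin{itemize}
\item Sets containing neither $T_\ob$ nor $Z$ contribute $P[1,j]\,P[2,k]$.
\item Sets containing $T_\ob$ exclude $Z$ and the hexagons. They contribute
$x_2(1+x_2)\,P[3,j]\,P[3,k]$, where the factor $1+x_2$ comes from $T_1$.
\item Sets containing $Z$ exclude $T_1$, $T_\ob$, $T_2$, $T_2'$ and $T_3'$.
They contribute $x_2m_2\,P[3,j]\,P[4,k]$. This class is absent if $k=1$.
\end{itemize}
For $k\ge2$, sorting by whether the second tile of the ladder is used gives
$P[1,k]=(1+x_2)P[3,k]+m_2P[4,k]$. Also $P[1,1]=1+x_2$. So for every $k$,
\begin{equation}\label{two}
P(G_\alpha)=P[1,j]\,P[2,k]+x_2\,P[3,j]\,P[1,k].
\end{equation}
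Now divide by $x^\alpha=h\,(x_2\cdots x_j)(x_2\cdots x_k)$.
\end{proof}

\begin{Lem}\label{beltD}
Give $x_1,x_\ob,x_2,\dots,x_n$ any nonzero values in $F$. There is a belt of
type $D_{n+1}$ with these initial values that contains all the expressions of
Lemma \ref{count}.
\end{Lem}

\begin{proof}
Let $S$ be the shear $S(\xi,\eta)=(\xi,\ \eta+h\xi)$. Then
$Sv_0=S(1,0)=(1,h)=v_{n+1}$, so we may extend $v_0,\dots,v_{n+1}$ to a
sequence $(w_p)_{p\in\z}$ by
$$w_{p+n+1}=Sw_p.$$
As $\det S=1$, all consecutive determinants are $1$, and Lemma \ref{frieze}
applies. Let $\xi_p$ be the first coordinate of $w_p$. Then
\begin{equation}\label{shear}
\det(w_q,Sw_p)=\det(w_q,w_p)+h\,\xi_p\xi_q,
\end{equation}
and in particular
$$f_1(2p)=\det(w_p,Sw_p)=h\,\xi_p^2,\qquad
f_2(2p-1)=\det(w_p,Sw_{p-1})=h\,\xi_{p-1}\xi_p-1.$$
We split $f_1$ into two factors by setting
$$\bigl(g_1(2p),\,g_\ob(2p)\bigr)=
\begin{cases}
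(x_1\xi_p,\ x_\ob\xi_p)&\text{if $p$ is even},\\
(x_\ob\xi_p,\ x_1\xi_p)&\text{if $p$ is odd}.
\end{cases}$$
Then $g_1g_\ob=f_1$, and for $i=1,\ob$ we have $g_i(0)=x_i$ and
$$g_i(2p-2)\,g_i(2p)=h\,\xi_{p-1}\xi_p=1+f_2(2p-1).$$
Together with \eqref{diamond} for $2\le i\le n$, this says that
$g_1,g_\ob,f_2,\dots,f_n$ form a belt of type $D_{n+1}$ with the required
initial values. Its entries are the $x_1\xi_p$, the $x_\ob\xi_p$, and the
$\det(w_p,w_q)$ with $2\le q-p\le n$. We now locate the expressions of Lemma
\ref{count}, noting that $v_1,\dots,v_n$ are $z_1,\dots,z_n$ in the order
$\prec$.

(a) By Lemma \ref{det}, $L[a,b]$ is the determinant of $z_{a-3}$ and $z_b$ in
their listed order. The first is among $v_0,\dots,v_{n+1}$, the second is
among $v_1,\dots,v_n$, and they are not neighbors. So their positions differ
by at least $2$ and at most $n$.

(b) If $z_j=v_p$, then $L[1,j]=\xi_p$.

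(c) Write $z_k=v_p$ and $z_j=v_q$, so that $1\le p<q\le n$. Then
$2\le(p+n+1)-q\le n$, so $\det(w_q,w_{p+n+1})=\det(z_j,Sz_k)$ is an entry. By
\eqref{shear},
$$\det(z_j,Sz_k)=L[1,j]\,L[2,k]+\bigl(hL[1,j]-L[2,j]\bigr)L[1,k].$$
The factor in parentheses is $\det(z_j,z_0)$, which is $L[3,j]$ by Lemma
\ref{det}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propBD}]
By Lemmas \ref{count} and \ref{beltD}, every $P(G_\alpha)/x^\alpha$ is an
entry of a belt of type $D_{n+1}$, where for $B_n$ we take $x_\ob=x_1$. Apply
Lemma \ref{belt}, with the identity map for $D_{n+1}$ and with the folding
$\ob\mapsto1$ for $B_n$.
\end{proof}

Propositions \ref{propA}, \ref{propC} and \ref{propBD} prove Theorem
\ref{main}.

\section{$G_2$}\label{secG}

In type $G_2$ we have $m_1=x_2$ and $m_2=x_1^3$. Replacing both $\ob$ and $3$
by $1$ folds $D_4$ onto $G_2$. It sends the roots
$$\beta_1,\quad \alpha_2,\quad \beta_2,\quad \beta_2+\bar\beta_1,\quad
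\beta_3+\bar\beta_1,\quad \beta_2+\bar\beta_3$$
of $D_4$ to the six positive roots of $G_2$. Make the same replacement in the
labels and weights of their graphs. Lemmas \ref{count}, \ref{beltD} and
\ref{belt} then give the conclusions of Theorem \ref{main} for $G_2$. For
example, \eqref{two} with $k=3$ and $j=2$ reads
$$x[3\alpha_1+2\alpha_2]
=\frac{(1+x_2+x_1^3)^2+x_2\bigl((1+x_2)^2+x_1^3\bigr)}{x_1^3x_2^2}.$$

\section{Future Directions}

Like the theorem it proves, our argument concerns the coefficient-free
bipartite seed. The formulas of \cite{MSW,Cil} allow coefficients and
arbitrary seeds, and it would be interesting to know how much of that
generality the vectors $z_k$ can reach. The types $E_6$, $E_7$, $E_8$ and
$F_4$ are not covered. In Section \ref{secBD} the two short branches of the
diagram could be merged into the single row $f_1$ because each has just one
node, and we do not know a substitute for this step in type $E$.

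\begin{thebibliography}{99}

\bibitem{ARS} I.~Assem, C.~Reutenauer and D.~Smith, Friezes,
\emph{Adv. Math.} \textbf{225} (2010), 3134--3165.

\bibitem{BM} K.~Baur and B.~Marsh, Frieze patterns for punctured discs,
\emph{J. Algebraic Combin.} \textbf{30} (2009), 349--379.

\bibitem{Cil} A.~Ciliberti, Cluster expansion formulas and perfect matchings
for type B and C, arXiv:2405.14915.

\bibitem{CC} J.~H.~Conway and H.~S.~M.~Coxeter, Triangulated polygons and
frieze patterns, \emph{Math. Gaz.} \textbf{57} (1973), 87--94 and 175--183.

\bibitem{FST} S.~Fomin, M.~Shapiro and D.~Thurston, Cluster algebras and
triangulated surfaces. Part I: Cluster complexes, \emph{Acta Math.}
\textbf{201} (2008), 83--146.

\bibitem{FWZ} S.~Fomin, L.~Williams and A.~Zelevinsky, \emph{Introduction to
Cluster Algebras, Chapters 4--5}, arXiv:1707.07190.

\bibitem{FZ1} S.~Fomin and A.~Zelevinsky, Cluster algebras I: Foundations,
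\emph{J. Amer. Math. Soc.} \textbf{15} (2002), 497--529.

\bibitem{FZ2} S.~Fomin and A.~Zelevinsky, Cluster algebras II: Finite type
classification, \emph{Invent. Math.} \textbf{154} (2003), 63--121.

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, Cluster algebras IV: Coefficients,
\emph{Compos. Math.} \textbf{143} (2007), 112--164.

\bibitem{Mag} K.~E.~Magnani, Friezes of type $\mathbb{D}$, arXiv:1405.0548.

\bibitem{Mus} G.~Musiker, A graph theoretic expansion formula for cluster
algebras of classical type, \emph{Ann. Comb.} \textbf{15} (2011), 147--184;
arXiv:0710.3574.

\bibitem{MS} G.~Musiker and R.~Schiffler, Cluster expansion formulas and
perfect matchings, \emph{J. Algebraic Combin.} \textbf{32} (2010), 187--209.

\bibitem{MSW} G.~Musiker, R.~Schiffler and L.~Williams, Positivity for cluster
algebras from surfaces, \emph{Adv. Math.} \textbf{227} (2011), 2241--2308.

\bibitem{MW} G.~Musiker and L.~Williams, Matrix formulae and skein relations
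for cluster algebras from surfaces, arXiv:1108.3382.

\bibitem{MWr} G.~Musiker and K.~Wright, Mixed dimer configuration model in
type $D$ cluster algebras, arXiv:2010.08005.

\bibitem{Propp} J.~Propp, The combinatorics of frieze patterns and Markoff
numbers, arXiv:math/0511633.

\bibitem{Yang} S.-W.~Yang, Combinatorial expressions for $F$-polynomials in
classical types, arXiv:0912.2332.

\end{thebibliography}

\end{document}
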